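\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage[mathscr]{euscript}
\usepackage[unicode]{hyperref}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{fact}[lemma]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\DeclareMathOperator{\dcl}{dcl}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\av}{{\bar a}}
\newcommand{\bv}{{\bar b}}
\newcommand{\uv}{{\bar u}}
\newcommand{\vv}{{\bar v}}
\newcommand{\x}{{\bar x}}
\newcommand{\y}{{\bar y}}
\newcommand{\z}{{\bar z}}
\newcommand{\0}{\emptyset}
\newcommand{\dclL}{\dcl_L}
\newcommand{\Jac}{\mathbf{J}}
\newcommand{\jet}{\mathscr{J}_\delta}
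\newcommand{\Ld}{L^\delta}
\newcommand{\Td}{T^\delta}
\newcommand{\TdG}{T^\delta_G}
\renewcommand{\epsilon}{\varepsilon}

\title{A direct elimination for generic derivations on o-minimal structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fornasiero and Kaplan proved that if $T$ is a complete, model complete o-minimal theory of real closed ordered fields, possibly with extra structure, then the theory of models of $T$ with a compatible derivation has a model completion $T^\delta_G$. We give a short proof, which takes from o-minimality only $\mathcal{C}^1$-cell decomposition and the exchange property. Models of $T^\delta_G$ are obtained by prescribing a derivation on a single basis, and quantifiers are removed by an explicit induction on the order of a formula. The induction also gives an optimal bound on the number of derivatives introduced when a quantifier is removed.
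\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $T$ be an o-minimal $L$-theory which is complete, model complete, and contains the axioms of real closed ordered fields. A \textbf{$T$-derivation} on a model $\cM\models T$ is a map $\delta:M\to M$ which obeys the chain rule
\begin{equation}\label{chain}
\delta f(\uv)\ =\ \sum_{i=1}^n\frac{\partial f}{\partial x_i}(\uv)\,\delta u_i\qquad(\uv\in U)
\end{equation}
whenever $f$ is an $L(\0)$-definable $\cC^1$-function on an open set $U\subseteq M^n$. The pairs $(\cM,\delta)$ of this kind are the models of a theory $\Td$ in the language $\Ld:=L\cup\{\delta\}$.

\medskip

The main theorem of Fornasiero and Kaplan~\cite[Theorem 4.8]{FK21} identifies the model completion of $\Td$ as the theory $\TdG$ of \emph{generic} $T$-derivations (Definition~\ref{generic} below). It also asserts that $\TdG$ eliminates quantifiers when $T$ is universal and eliminates quantifiers. For pure real closed fields, one recovers Singer's closed ordered differential fields~\cite{Si78}. By~\cite[Corollary 4.9]{FK21}, genericity can equally be expressed as follows:
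\begin{itemize}
\item[(G)] Every $L(M)$-definable subset of $M^{n}\times M^n$ whose projection to the first factor contains an open box has a point of the form $(\av,\delta\av)$.
\end{itemize}
The purpose of this note is to give a short, self-contained proof of the theorem, for both axiomatizations. We do not revisit the later parts of~\cite{FK21}, such as those on the open core or on several commuting derivations.

\medskip

The proof in~\cite{FK21} starts from a chain rule for functions $f$ defined \emph{with parameters}, which involves a correction term $f^{[\delta]}$. That term is constructed from a theorem on definable families of $\cC^k$-functions, which is proved in an appendix using Loi's Verdier stratifications~\cite{Lo98}. (The authors mention an earlier, more complicated argument that avoided the appendix.) Generic extensions are then built as unions of chains of chains of models. Finally, an embedding lemma for saturated models allows an appeal to Blum's criterion. The theorem also appears in Kaplan's thesis~\cite{Ka21}. Fornasiero, Kaplan and Matthews have since extended it to noncommuting derivations~\cite[Appendix B]{FKM26}, again by way of embeddings into saturated models.

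\medskip

Our first simplification is never to differentiate a function with parameters. In \S\ref{sec:Td}, we extend $\delta$ from $\cM$ to a larger model by defining it afresh from a basis over the \emph{empty set}. If this basis contains a basis of $\cM$, then~\eqref{chain} itself says that the new map extends the old one. Neither $f^{[\delta]}$ nor the appendix is needed. Obtaining derivations by differentiating at the elements of a basis is a known device: it is used by Bays, Kirby and Wilkie~\cite[\S2]{BKW10}, and by Eterovi\'c and Vermeulen for Hensel minimal fields~\cite[\S3]{EV26}. Our observation is that it also solves the extension problem. In \S\ref{subsec:exist}, one application of the extension lemma produces a model of $\TdG$, with no chain of models.

\medskip

Our second simplification, in \S\ref{subsec:MC}, is to remove quantifiers by hand, without types, saturation or a test for model completions. Consider the condition that $(x,\delta x,\ldots,\delta^nx)$ lies in a given cell. Either the genericity axiom provides a solution, or the cell imposes an equation of order less than $n$, which we differentiate to lower the order of the condition. Lowering the order by differentiation is classical in differential elimination; see Seidenberg~\cite{Se56}. The closest earlier argument is that of Fornasiero and Terzo for algebraically bounded structures~\cite[\S3]{FT24}, a class which does not include the real exponential field. They use the corresponding two cases to transfer a given solution from one model to another. Here the case is read off from the type of a cell, uniformly in the parameters, so we obtain the eliminating formula itself.

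\subsection{Notation and conventions}
Our notation is largely that of~\cite{FK21}. The theory $T$ is as above, and $\cM,\cN$ are models of $T$ with universes $M,N$. We write $\pi_k$ for projection to the first $k$ coordinates, $C_\bv$ for the fiber of a set $C$ over $\bv$, and $\Jac_f$ for the Jacobian matrix of $f$. Unary maps act on tuples coordinatewise, so the right side of~\eqref{chain} is $\Jac_f(\uv)\delta\uv$. The \textbf{$n$-jet} of a tuple $\y$ is $\jet^n(\y):=(\y,\delta\y,\ldots,\delta^n\y)$, and $\jet^{-1}(\y)$ is empty.

\medskip

As $T$ is complete, an $L(\0)$-definable set or function makes sense in every model, with the same first-order properties. We regard each $c\in\dclL(\0)$ as a function of no variables. In this case~\eqref{chain} reads $\delta c=0$, which follows from~\eqref{chain} for the constant unary function with value $c$.

\medskip

Recall from~\cite[Chapter 3]{vdD98} that a cell $C\subseteq M^n$ has a \textbf{type} $(i_1,\ldots,i_n)\in\{0,1\}^n$. The projection $\pi_k(C)$ is a cell of type $(i_1,\ldots,i_k)$, and the fibers of $C$ over its points are cells of type $(i_{k+1},\ldots,i_n)$. A cell of type $(1,\ldots,1)$ is open. If $i_k=0$, then $\pi_k(C)$ is a graph, so on $C$ the $k$th coordinate is a function of the preceding ones, definable over the same parameters as $C$. We use two standard facts.

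\begin{fact}[Cell decomposition {\cite[Chapter 3, (2.11) and Chapter 7, (3.2)]{vdD98}}]\label{cells}\
\begin{enumerate}[(1)]
\item Every $L(\0)$-definable set is a finite union of $L(\0)$-definable cells.
\item If $f:M^n\to M$ is $L(\0)$-definable, then $M^n$ has a finite partition into $L(\0)$-definable cells $D$, on each of which $f$ agrees with an $L(\0)$-definable $\cC^1$-function $f_D$ whose domain is an open set containing $D$.
\end{enumerate}
\end{fact}

This parameter-free form is the usual statement applied in the elementary substructure $\dclL(\0)$.

\begin{fact}[Exchange {\cite[Theorem 4.1]{PS86}}]\label{exchange}
Definable closure $\dclL$ is a pregeometry on $M$.
\end{fact}

\emph{Independent} and \emph{basis} always refer to this pregeometry, over $\0$ unless we say otherwise. Independent sets extend to bases. A well-ordered sequence is independent over a set $S$ as soon as no term is in the closure of $S$ together with the earlier terms.

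\section{\texorpdfstring{$T$}{T}-derivations}\label{sec:Td}
This section contains the two properties of $T$-derivations that we need. The first is a chain rule for arbitrary $L(\0)$-definable functions, which is noted within the proof of~\cite[Lemma 4.11]{FK21}.

\begin{lemma}\label{derive}
For each $n$-ary $L(\0)$-definable function $f$ there is a $2n$-ary $L(\0)$-definable function $f^\delta$ such that $\Td\vdash\delta f(\x)=f^\delta(\x,\delta\x)$.
\end{lemma}
\begin{proof}
With the notation of Fact~\ref{cells}(2), put $f^\delta(\uv,\vv):=\Jac_{f_D}(\uv)\vv$ for $\uv\in D$, and apply~\eqref{chain} to each $f_D$.
\end{proof}

The second is the existence assertion of~\cite[Lemma 2.13]{FK21}.

\begin{lemma}\label{extend}
Let $(\cM,\delta)\models\Td$, let $\cN$ be an elementary extension of $\cM$, and let $A\subseteq N$ be independent over $M$. For every map $s:A\to N$, some $T$-derivation on $\cN$ extends both $\delta$ and $s$.
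\end{lemma}
\begin{proof}
Take a basis $B_0$ of $M$ and enlarge the independent set $B_0\cup A$ to a basis $B$ of $N$. Extend $s$ to $B$, by $\delta$ on $B_0$ and by $0$ on the remaining elements. Below, $\bv$ is always a tuple of distinct elements of $B$.

\medskip

An $L(\0)$-definable cell containing $\bv$ is open, since no coordinate of $\bv$ is definable from the others. By Fact~\ref{cells}, it follows that every $L(\0)$-definable set containing $\bv$ is a neighborhood of $\bv$, and that every $L(\0)$-definable function is $\cC^1$ on an $L(\0)$-definable open neighborhood of $\bv$. Each element of $N$ has the form $f(\bv)$ with $f$ an $L(\0)$-definable function, and we define $\epsilon:N\to N$ by
\[
\epsilon f(\bv)\ :=\ \Jac_f(\bv)\,s(\bv).
\]
To see that this is unambiguous, note that permuting variables or adding dummy variables leaves the right side unchanged. So we need only compare two expressions $f(\bv)=h(\bv)$ with the same $\bv$. The set on which $f$ and $h$ agree is then a neighborhood of $\bv$, whence $\Jac_f(\bv)=\Jac_h(\bv)$.

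\medskip

Taking $f$ to be the identity shows that $\epsilon$ extends $s$. For an element of $M$ we can take $\bv$ from $B_0$, and then $\epsilon f(\bv)=\Jac_f(\bv)\delta\bv=\delta f(\bv)$ by~\eqref{chain}. Thus $\epsilon$ extends $\delta$. Lastly, let $g$ be an $L(\0)$-definable $\cC^1$-function on an open set $U\subseteq N^n$, extended by $0$ outside $U$, and let $\uv\in U$. Write $\uv=F(\bv)$ for an $L(\0)$-definable map $F$. The chain rule of calculus gives
\[
\epsilon g(\uv)\ =\ \Jac_{g\circ F}(\bv)\,s(\bv)\ =\ \Jac_g(\uv)\,\Jac_F(\bv)\,s(\bv)\ =\ \Jac_g(\uv)\,\epsilon\uv.\qedhere
\]
\end{proof}

\section{Generic \texorpdfstring{$T$}{T}-derivations}\label{sec:TdG}
We turn to the theory $\TdG$, first constructing its models and then removing quantifiers.

\begin{definition}[{\cite[Definition 4.1]{FK21}}]\label{generic}
A $T$-derivation $\delta$ on $\cM$ is \textbf{generic} if, for all $n$, each $L(M)$-definable set $A\subseteq M^{n+1}$ such that $\pi_n(A)$ has nonempty interior (equivalently, has dimension $n$) contains $\jet^n(a)$ for some $a\in M$. These conditions form a first-order scheme, and $\TdG$ is $\Td$ together with this scheme.
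\end{definition}

As observed in~\cite{FK21}, the scheme (G) implies genericity. Indeed, the case $n=0$ is trivial, and for $n>0$ one applies (G) to the set
\[
\big\{(x_0,\ldots,x_{n-1};\,x_1,\ldots,x_n):(x_0,\ldots,x_n)\in A\big\}
\]
to get a point $(a_0,\ldots,a_n)\in A$ with $\delta a_i=a_{i+1}$ for all $i<n$.

\subsection{Constructing models of \texorpdfstring{$\TdG$}{the generic theory}}\label{subsec:exist}
In a large enough extension there is room to choose independent witnesses for all instances of (G) before the derivation is defined. Compare~\cite[Proposition 4.3]{FK21}, where the instances are met one at a time.

\begin{proposition}\label{exist}
Every $(\cM,\delta)\models\Td$ has an extension which satisfies $\Td$ and \textup{(G)}, and is therefore a model of $\TdG$.
\end{proposition}
\begin{proof}
Let $\cN$ be an elementary extension of $\cM$ of cardinality $\kappa>|M|+|L|$. List as $(X_\alpha)_{\alpha<\kappa}$ the $L(N)$-definable sets to which (G) applies. By recursion on $\alpha$, choose $\av_\alpha$ in an open box contained in the projection of $X_\alpha$. Do this one coordinate at a time, always avoiding the definable closure of $M$ together with all coordinates chosen so far. This is possible because that closure has fewer than $\kappa$ elements, whereas an open interval in $N$ has $\kappa$ elements. The chosen coordinates are then distinct and independent over $M$. Now pick $\bv_\alpha$ with $(\av_\alpha,\bv_\alpha)\in X_\alpha$. By Lemma~\ref{extend}, $\delta$ extends to a $T$-derivation on $\cN$ with $\delta\av_\alpha=\bv_\alpha$ for all $\alpha$.
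\end{proof}

\subsection{Eliminating quantifiers}\label{subsec:MC}
The next proposition handles one existential quantifier.

\begin{proposition}\label{eliminate}
For each $L$-formula $\varphi(\y,x_0,\ldots,x_n)$ there is an $L$-formula $\psi$ such that
\[
\TdG\ \vdash\ \exists x\,\varphi\big(\y,\jet^n(x)\big)\ \leftrightarrow\ \psi\big(\jet^n(\y)\big).
\]
\end{proposition}
\begin{proof}
We use induction on $n$, for tuples $\y$ of all lengths at once. Since $\exists$ distributes over disjunctions, Fact~\ref{cells}(1) lets us assume that $\varphi$ defines a cell $C$. Let $i_0,\ldots,i_n$ be the entries of its type which correspond to $x_0,\ldots,x_n$.

\medskip

Suppose first that $i_k=1$ for all $k<n$; this covers the case $n=0$. Whenever a fiber $C_\bv$ is nonempty, $\pi_n(C_\bv)$ is an open cell, so $C_\bv$ contains an $n$-jet by genericity. Hence $\exists x_0\cdots\exists x_n\,\varphi$ serves as $\psi$.

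\medskip

Suppose instead that $i_k=0$ for some $k<n$. Then $\varphi\big(\y,\jet^n(x)\big)$ implies an equation
\begin{equation}\label{relation}
\delta^kx\ =\ f_0\big(\y,\jet^{k-1}(x)\big),
\end{equation}
where $f_0$ is an $L(\0)$-definable function, which we make total by extending it by $0$. There are $L(\0)$-definable functions $f_1,f_2,\ldots$ such that, modulo $\Td$, equation~\eqref{relation} implies
\begin{equation}\label{prolong}
\delta^{k+j}x\ =\ f_j\big(\jet^j(\y),\jet^{k-1}(x)\big)\qquad\text{for all }j.
\end{equation}
Indeed, to pass from $f_j$ to $f_{j+1}$, apply $\delta$ to~\eqref{prolong} using Lemma~\ref{derive}, and substitute~\eqref{relation} for $\delta^kx$ on the right. Put $\x:=(x_0,\ldots,x_{k-1})$, take new variables $\z=(\z_0,\ldots,\z_{n-k})$ with each $\z_j$ as long as $\y$, and consider the $L$-formula
\[
\theta(\z,\x,x_k)\ :=\ \big(x_k=f_0(\z_0,\x)\big)\ \wedge\ \varphi\big(\z_0,\,\x,\,x_k,\,f_1(\z_0,\z_1,\x),\,\ldots,\,f_{n-k}(\z_0,\ldots,\z_{n-k},\x)\big).
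\]
Then
\[
\Td\ \vdash\ \varphi\big(\y,\jet^n(x)\big)\ \leftrightarrow\ \theta\big(\jet^{n-k}(\y),\jet^k(x)\big),
\]
because each side implies~\eqref{relation}, and hence~\eqref{prolong}. As $k<n$, the induction hypothesis makes $\exists x\,\theta\big(\z,\jet^k(x)\big)$ equivalent to an $L$-formula in $\jet^k(\z)$. On substituting $\jet^{n-k}(\y)$ for $\z$, this becomes an $L$-formula in $\jet^n(\y)$.
\end{proof}

A \textbf{jet formula} is an $\Ld$-formula $\psi\big(\jet^m(\y)\big)$, where $\psi$ is an $L$-formula and $m\geq 0$.

\begin{corollary}\label{jets}
Modulo $\TdG$, every $\Ld$-formula $\varphi(\y)$ is equivalent to a jet formula in the variables $\y$.
\end{corollary}
\begin{proof}
After naming subterms by quantified variables, we may assume that $\delta$ occurs only in atomic subformulas $\delta u=v$, where $u$ and $v$ are variables. All atomic subformulas are then jet formulas. Jet formulas are closed under Boolean combinations. Up to equivalence, they are also closed under $\exists$: by Proposition~\ref{eliminate}, with $\jet^m(\y)$ substituted for the parameter variables, a formula $\exists x\,\psi\big(\jet^m(\y),\jet^m(x)\big)$ is equivalent to an $L$-formula in $\jet^{2m}(\y)$.
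\end{proof}

In~\cite{FK21}, this corollary is Lemma 4.11 and is deduced from the main theorem. We argue in the opposite direction.

\begin{thm}[Fornasiero and Kaplan]\label{main}
The theory $\Td$ has $\TdG$ as its model completion. Moreover, $\TdG$ eliminates quantifiers whenever $T$ does.
\end{thm}
\begin{proof}
We check the definition of a model completion. We have $\Td\subseteq\TdG$, and each $(\cM,\delta)\models\Td$ extends to a model of $\TdG$ by Proposition~\ref{exist}. What remains is that all such extensions $(\cN,\delta)$ satisfy the same $\Ld(M)$-sentences. Let $\varphi(\y)$ be an $\Ld$-formula, let $\psi\big(\jet^m(\y)\big)$ be a jet formula equivalent to it modulo $\TdG$, and let $\av$ be a tuple from $M$. Since $\jet^m(\av)$ lies in $M$ and $T$ is model complete,
\[
(\cN,\delta)\models\varphi(\av)\ \Longleftrightarrow\ \cN\models\psi\big(\jet^m(\av)\big)\ \Longleftrightarrow\ \cM\models\psi\big(\jet^m(\av)\big),
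\]
and the last condition does not depend on $(\cN,\delta)$. If $T$ eliminates quantifiers, then $\psi$ can be taken quantifier-free, which makes $\psi\big(\jet^m(\y)\big)$ quantifier-free as well.
\end{proof}

The proof makes no use of a universal axiomatization of $T$. We also recover~\cite[Corollaries 4.9 and 4.10]{FK21}.

\begin{corollary}
The theory $\TdG$ is complete, and it is axiomatized by $\Td$ together with \textup{(G)}.
\end{corollary}
\begin{proof}
The zero map on a model of $T$ is a $T$-derivation, so Proposition~\ref{exist} gives a model of $\TdG$ which satisfies (G). By Corollary~\ref{jets}, every $\Ld$-sentence is equivalent to an $L$-sentence, so $\TdG$ is complete because $T$ is. The first-order scheme (G) therefore holds in all models of $\TdG$. Conversely, we have seen that (G) implies genericity.
\end{proof}

\begin{remark}
For $n>0$, the jet $\jet^n(\y)$ in Proposition~\ref{eliminate} cannot in general be replaced by $\jet^{n-1}(\y)$. The formula $\exists x\,(x=y\wedge\delta^nx=0)$ says that $\delta^ny=0$. Suppose that it is equivalent to $\psi\big(\jet^{n-1}(y)\big)$ for an $L$-formula $\psi$. For any open box $U\subseteq M^n$, genericity applied to $U\times\{0\}$ and to $U\times\{1\}$ shows that $U$ meets both $\psi(\cM)$ and its complement. This is impossible, since one of these two sets contains an open cell.
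\end{remark}

\end{document}
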